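\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{blanktheorem}{Theorem}

\theoremstyle{remark}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]

\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\im}{Im}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[A short proof of the Hodge theorem on fractals]{A short proof of the Hodge theorem for local Dirichlet forms on topologically one-dimensional fractals}
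\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Hodge theorem of Hinz and Teplyaev for strongly local regular Dirichlet forms on compact spaces: under an approximation assumption, locally exact $1$-forms are dense among all square integrable $1$-forms, and locally harmonic $1$-forms are dense in the orthogonal complement of the exact ones. The proof consists of one estimate and one identity, and it needs weaker hypotheses than the original. The local harmonic potentials have finite energy, and they can be chosen bounded whenever harmonic functions are locally bounded. An example shows that boundedness, which the original definition requires, cannot be achieved in general.

\tableofcontents
\end{abstract}
\subjclass[2020]{Primary 31C25; Secondary 28A80, 31E05, 58A14}
\maketitle

\section{Introduction}

This note concerns the Hodge decomposition of $1$-forms on a compact metric space $X$ equipped with a strongly local regular Dirichlet form $(\E,\F)$. Cipriani and Sauvageot \cite{CS} attach to $(\E,\F)$ a Hilbert space $\HH$ of $1$-forms and a derivation $\partial:\F\to\HH$. The elements of $\im\partial$ are called exact, and one would like to describe the space $\HH^1(X)=(\im\partial)^\perp$ in local terms.

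For the Sierpinski gasket this was done by Cipriani, Guido, Isola and Sauvageot \cite{CGIS}, and for resistance forms on finitely ramified sets by Ionescu, Rogers and Teplyaev \cite{IRT}. Both papers rely on a cell structure. Hinz and Teplyaev \cite{HT} treated general topologically one-dimensional spaces. In place of cells they assume that functions in $\F$ can be approximated in energy by functions which are locally constant near the boundary of any given set from a base of the topology.

A form $\omega\in\HH$ is locally exact if on each member $U_\alpha$ of some finite open cover it agrees with the differential of a potential $f_\alpha\in\F$. It is locally harmonic if each $f_\alpha$ can be taken harmonic on $U_\alpha$. The central result of Hinz and Teplyaev is \cite[Theorem 4.2]{HT}. We prove it in the following form, see Theorem \ref{T:main}.

\begin{blanktheorem}
Under the hypotheses of \cite{HT}, the locally exact $1$-forms with bounded potentials are dense in $\HH$, and the locally harmonic $1$-forms are a dense subspace of $\HH^1(X)$.
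\end{blanktheorem}

The argument is already visible on the circle. To approximate $\one_A\,df$ for a Borel set $A$, replace $A$ by a finite union of open arcs $V$, and flatten $f$ near the endpoints of these arcs to get a function $u$. Then $\one_V\,du$ has the potential $u$ on $V$ and the potential $0$ away from a compact subset of $V$. In general we find $V$ by squeezing it between a compact subset and an open superset of $A$, and this proves the first assertion. For the second we show that the locally harmonic forms are precisely the locally exact forms in $\HH^1(X)$. Since subtracting an exact form preserves local exactness, it only remains to project onto $\HH^1(X)$.

One point of the statement needs care. In \cite[Definition 4.1]{HT} the harmonic potentials are required to be bounded, whereas the authors' later account of their theorem in \cite[Section 1]{HT18} has no such requirement. The proof of \cite[Lemma 4.6]{HT} takes the potential of a projection onto $\im\partial$ to be bounded, although it is only known to lie in $\F$. We obtain bounded harmonic potentials whenever harmonic functions are locally bounded, for instance if $\F\subset C(X)$. Without an extra hypothesis we do not obtain them, and by Theorem \ref{T:example} this is unavoidable.

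\begin{blanktheorem}
There is a Dirichlet space satisfying all hypotheses of \cite{HT} on which the locally harmonic $1$-forms with bounded potentials are not dense in $\HH^1(X)$.
\end{blanktheorem}

\begin{remark}
The only earlier proof in this generality that we know is the one in \cite{HT}. From it we take the forms $\one_V\partial u$, the use of the orthogonal projection, and the partition of unity argument. That proof passes through two auxiliary spaces $\mathcal{S}_{loc}$ and $\mathcal{S}^1_{loc}$, defined using sets with zero-dimensional boundary, and through Theorem 4.1 and Lemmas 4.1--4.7 there. Its density part has three stages: a Dynkin class theorem imported from \cite{H}, a countable exhaustion of open sets, and the approximation of $f$. Here the single estimate \eqref{E:estimate} replaces all three. The identity \eqref{E:identity} replaces the support theory for $1$-forms and the chart by chart computation of projected generators. No result of \cite{HT} or \cite{H} is used. Neither connectedness nor the dimension of $X$ enters, and the set $V$ may depend on $f$ and on the admissible error.
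\end{remark}

Section \ref{S:setup} fixes notation and hypotheses. The proof of the Hodge theorem is in Section \ref{S:proof}. The example, which plays no role in that proof, is constructed in Section \ref{S:example}. Numbered references to \cite{HT} are to its arXiv version containing Assumption 4.1. We write $\bd V$ for the boundary of a set $V$ and reserve $\partial$ for the derivation.

\section{Setting and preliminary facts}\label{S:setup}

Let $X$ be a compact metric space, $m$ a finite Radon measure of full support, and $(\E,\F)$ a symmetric strongly local regular Dirichlet form on $L_2(X,m)$, see \cite{FOT}. We put $\E_1(f)=\E(f)+\|f\|_{L_2(X,m)}^2$ and
\[\B=\F\cap L_\infty(X,m),\qquad \C=\F\cap C(X),\qquad \C(U)=\{\varphi\in\C:\supp\varphi\subset U\}.\]
A function $h\in\F$ is \emph{harmonic} on an open set $U$ if $\E(h,\varphi)=0$ for all $\varphi\in\C(U)$. The energy measures $\Gamma(f,g)$ are normalized to have total mass $\E(f,g)$, and $\Gamma(f)=\Gamma(f,f)$.

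The space $\HH$ is obtained from the span of the tensors $g\,\partial f:=f\otimes g$, with $f\in\B$ and $g$ bounded Borel, by factoring out null vectors and completing with respect to
\[\langle g_1\partial f_1,g_2\partial f_2\rangle=\int_X g_1g_2\,d\Gamma(f_1,f_2).\]
Multiplication by a bounded Borel function is a bounded symmetric operator on $\HH$. The map $\partial$ extends to $\F$ by continuity, and the above formula remains valid. We set $\HH^1(X)=(\im\partial)^\perp$. Four elementary facts will be used.

\begin{enumerate}
\item[(F1)] The forms $\one_A\partial f$, with $A$ Borel and $f\in\B$, span a dense subspace of $\HH$. Indeed, bounded Borel functions are uniform limits of simple functions.
\item[(F2)] If $f\in\F$ is $m$-a.e.\ constant on an open set $W$, then $\Gamma(f)(W)=0$, that is, $\one_W\partial f=0$. This is strong locality, \cite[Corollary 3.2.1]{FOT}.
\item[(F3)] For a finite open cover $U_1,\dots,U_N$ we have $\C=\sum_\alpha\C(U_\alpha)$. Indeed, cover $X$ by compact sets $K_\alpha\subset U_\alpha$. Regularity provides $\psi_\alpha\in\C(U_\alpha)$ equal to $1$ on $K_\alpha$, and any $\varphi\in\C$ equals $\sum_\alpha\varphi\psi_\alpha\prod_{\beta<\alpha}(1-\psi_\beta)$.
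\item[(F4)] Suppose that $\E$ has a \emph{spectral gap}, that is, $\|f-f_X\|^2_{L_2(X,m)}\le a\,\E(f)$ for some $a>0$ and all $f\in\F$, where $f_X$ is the mean of $f$. Then $\im\partial$ is closed. Indeed, if $(\partial f_n)_n$ is Cauchy, then $(f_n-(f_n)_X)_n$ is $\E_1$-Cauchy.
\end{enumerate}

\begin{assumption}\label{A:flat}
Whenever $f\in\B$, $\varepsilon>0$, and $K\subset U$ with $K$ compact and $U$ open, there are an open set $V$ and a function $u\in\B$ such that
\[K\subset V\subset U,\qquad \E(f-u)<\varepsilon^2,\qquad \bd V\cap\supp\Gamma(u)=\emptyset.\]
\end{assumption}

The hypotheses of \cite{HT} are that $X$ is connected and topologically one-dimensional, that $\E$ has a spectral gap, that the transition kernels of the associated diffusion $Y$ are absolutely continuous with respect to $m$, and that the following holds.
\begin{enumerate}
\item[(HT)] The topology has a base $\mathcal{O}$, closed under finite unions, such that for each $V\in\mathcal{O}$ every $f\in\F$ is an $\E$-limit of functions $u\in\B$ which are constant on each member of some finite open cover of $\bd V$ (depending on $u$).
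\end{enumerate}
Condition (HT) implies Assumption \ref{A:flat}. To see this, cover $K$ by finitely many base sets contained in $U$, let $V$ be their union, take $u$ from (HT), and apply (F2). If $K=\emptyset$, take $V=\emptyset$ and $u=f$.

\begin{remark}
We have stated (HT) as it is used in the proof of \cite[Lemma 4.6]{HT}. The wording of \cite[Assumption 4.1]{HT} only asks that the quasi-continuous version $\widetilde u$ be q.e.\ constant on each connected component of an open set $W\supset\bd V$. This gives $\Gamma(u)(W)=0$ as well, and hence Assumption \ref{A:flat}. If $X$ is locally connected, (F2) applies directly.

In general, for q.e.\ $x\in W$ the paths of $Y$ from $x$ are continuous. So for small $t>0$ the point $Y_t$ lies with positive probability in the component of $W$ containing $x$. By absolute continuity this component has positive measure, and there are only countably many such components. Thus $\widetilde u$ takes only countably many values on $W$ outside a set of zero capacity. But $\Gamma(u)$ charges neither sets of zero capacity, \cite[Lemma 3.2.4]{FOT}, nor level sets of $\widetilde u$, since its image under $\widetilde u$ is absolutely continuous with respect to Lebesgue measure, \cite[Theorem 4.3.8]{CF}.
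\end{remark}

\section{Local exactness and local harmonicity}\label{S:proof}

In this section we state and prove the Hodge theorem.

\begin{definition}\label{D:local}
We call $\omega\in\HH$ \emph{locally exact} if there are a finite open cover $(U_\alpha)_\alpha$ of $X$ and \emph{potentials} $f_\alpha\in\F$ with $\one_{U_\alpha}\omega=\one_{U_\alpha}\partial f_\alpha$ for all $\alpha$. We call it \emph{locally harmonic} if they can be chosen so that each $f_\alpha$ is harmonic on $U_\alpha$. In either case the words \emph{with bounded potentials} mean that in addition all $f_\alpha$ belong to $\B$.
\end{definition}

Intersecting covers and adding potentials, we see that the locally exact forms are a vector space $\LL\supset\im\partial$, and that those with bounded potentials are a subspace of $\LL$.

\begin{theorem}\label{T:main}
Let Assumption \ref{A:flat} hold.
\begin{enumerate}
\item[(i)] The locally exact $1$-forms with bounded potentials are dense in $\HH$.
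\item[(ii)] If $\E$ has a spectral gap, the locally harmonic $1$-forms are a dense subspace of $\HH^1(X)$.
\item[(iii)] Suppose moreover that every $h\in\F$ harmonic on an open set is essentially bounded on the compact subsets of that set. Then (ii) holds with bounded potentials.
\end{enumerate}
\end{theorem}

The proof uses two lemmas, of which only the first needs Assumption \ref{A:flat}.

\begin{lemma}\label{L:approx}
For $f\in\B$ and $A\subset X$ Borel, $\one_A\partial f$ is a limit of locally exact forms with bounded potentials.
\end{lemma}

\begin{proof}
Let $\varepsilon>0$. As $\Gamma(f)$ is a finite Radon measure, there are a compact set $K\subset A$ and an open set $U\supset A$ with $\Gamma(f)(U\setminus K)<\varepsilon^2$. Take $V$ and $u$ from Assumption \ref{A:flat}. Both $A$ and $V$ lie between $K$ and $U$, so
\begin{equation}\label{E:estimate}
\|\one_A\partial f-\one_V\partial u\|\le\Gamma(f)(U\setminus K)^{1/2}+\E(f-u)^{1/2}<2\varepsilon.
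\end{equation}
The set $S=V\cap\supp\Gamma(u)$ equals $\overline V\cap\supp\Gamma(u)$ and is therefore closed. Hence $\{V,X\setminus S\}$ is an open cover of $X$. The form $\one_V\partial u$ has the potential $u$ on $V$. It has the potential $0$ on $X\setminus S$, because $\Gamma(u)(V\setminus S)=0$.
\end{proof}

\begin{lemma}\label{L:harmonic}
Let $\omega\in\LL$ have potentials $f_\alpha$ on the cover $(U_\alpha)_\alpha$. Then $\omega\in\HH^1(X)$ if and only if each $f_\alpha$ is harmonic on $U_\alpha$. Consequently the set of locally harmonic forms is $\LL\cap\HH^1(X)$.
\end{lemma}

\begin{proof}
If $\varphi\in\C(U_\alpha)$, then $\partial\varphi=\one_{U_\alpha}\partial\varphi$ by (F2) with $W=X\setminus\supp\varphi$. Therefore
\begin{equation}\label{E:identity}
\langle\omega,\partial\varphi\rangle=\langle\one_{U_\alpha}\partial f_\alpha,\partial\varphi\rangle=\E(f_\alpha,\varphi),\qquad\varphi\in\C(U_\alpha).
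\end{equation}
By (F3) these test functions span $\C$, which is dense in $\F$. So $\omega\perp\im\partial$ exactly when the right-hand side vanishes for all $\alpha$ and all $\varphi\in\C(U_\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Part (i) follows from Lemma \ref{L:approx} and (F1).

For (ii), let $P$ be the orthogonal projection onto $\HH^1(X)$. If $\omega\in\LL$, then $\omega-P\omega\in\im\partial\subset\LL$ by (F4). Hence $P\LL=\LL\cap\HH^1(X)$, which by Lemma \ref{L:harmonic} is the set of locally harmonic forms. Since $\LL$ is dense in $\HH$, its image $P\LL$ is dense in $\HH^1(X)$.

For (iii), let $\omega$ have harmonic potentials $f_\alpha$ on $(U_\alpha)_\alpha$. Choose an open cover $(U'_\alpha)_\alpha$ with $\overline{U'_\alpha}\subset U_\alpha$, and $M$ such that $|f_\alpha|\le M$ a.e.\ on $U'_\alpha$ for all $\alpha$. By (F2) the truncations $(-M)\vee(f_\alpha\wedge M)\in\B$ are potentials of $\omega$ on $U'_\alpha$. By Lemma \ref{L:harmonic} they are harmonic there.
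\end{proof}

\begin{remark}
Given a spectral gap, the proof of (ii) shows without Assumption \ref{A:flat} that $\LL=\im\partial\oplus(\LL\cap\HH^1(X))$. So the density of the locally harmonic forms in $\HH^1(X)$ is equivalent to the density of the locally exact forms in $\HH$.
\end{remark}

\section{Unboundedness of harmonic potentials}\label{S:example}

We now show that the extra hypothesis in Theorem \ref{T:main} (iii) cannot be dropped.

\begin{theorem}\label{T:example}
There is a Dirichlet space which satisfies all hypotheses of \cite{HT} and carries a nonzero form $\omega_0\in\HH^1(X)$ orthogonal to every locally harmonic form with bounded potentials.
\end{theorem}

The space is a circle surrounded by a sequence of coils. The $k$-th coil winds around $k$ times and is tied to the circle by short rungs of very high resistance. A harmonic form with nonzero period on the circle then produces a potential difference of order $k$ across some rung.

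Let $\mathbb{T}=\mathbb{R}/\mathbb{Z}$ and give $\mathbb{T}\times\mathbb{C}$ the sum metric. For integers $k\ge1$ and $t\in[0,k]$ put
\[z_k(t)=\frac1k\exp\Big(i\,2^{-k}\Big(1+\frac{t}{2k}\Big)\Big).\]
Different pairs $(k,t)$ give points on different rays from the origin. Consider the following curves $e$ with weights $w_e$:
\[
\begin{array}{llll}
\text{circle:}& c(t)=(t,0),& t\in[0,1],& w_e=1,\\[2pt]
\text{coils:}& \sigma_k(t)=(t,z_k(t)),& t\in[0,k],& w_e=k^{-3},\\[2pt]
\text{rungs:}& \rho_{k,j}(t)=(j/k,\,t\,z_k(j/k)),& t\in[0,1],\ j=0,\dots,k^2,\quad& w_e=k^{-6}.
\end{array}
\]
The rung $\rho_{k,j}$ joins the circle to $\sigma_k(j/k)$, and distinct curves meet only in endpoints of rungs. Let $G_0$ be the circle, let $G_k$ be the union of the $k$-th coil and its rungs, and set $X=\bigcup_{k\ge0}G_k$. This space is connected. It is compact because $G_k$ lies within distance $1/k$ of $G_0$. Being a countable union of arcs, it is one-dimensional by the sum theorem for closed sets, \cite[Theorem 1.5.3]{E}.

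Let $m$ be the measure which on each curve of $G_k$ is the image of $2^{-k}dt$. It is finite and has full support. Let $\F$ consist of all $f:X\to\mathbb{R}$ such that every $f\circ e$ is absolutely continuous and
\[\E(f):=\sum_e w_e\int|(f\circ e)'|^2\,dt<\infty.\]
Elements of $\F$ that agree $m$-a.e.\ agree everywhere. The energy measure $\Gamma(f)$ will be the sum of the images of the measures $w_e|(f\circ e)'|^2dt$, as the product rule on each curve shows.

\begin{lemma}\label{L:hypotheses}
$(\E,\F)$ is a strongly local regular Dirichlet form on $L_2(X,m)$ with a spectral gap and absolutely continuous transition kernels, and it satisfies (HT).
\end{lemma}

\begin{proof}
\emph{Closedness and spectral gap.} Let $o=c(0)$. Applying the Cauchy--Schwarz inequality along a path from $o$ to $x$, we get $|f(x)-f(o)|^2\le\E(f)$ for $x\in G_0$, and $|f(x)-f(o)|^2\le2k^6\E(f)$ for $x\in G_k$, $k\ge1$. Since $\sum_kk^6m(G_k)<\infty$, there is a constant $a$ with
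\begin{equation}\label{E:poincare}
\int_X|f-f(o)|^2\,dm\le a\,\E(f),\qquad f\in\F.
\end{equation}
Thus $\F\subset L_2(X,m)$, there is a spectral gap, and point evaluations are $\E_1$-continuous. An $\E_1$-Cauchy sequence therefore converges pointwise, while its derivatives converge in $\bigoplus_eL_2(w_e\,dt)$. Hence $\E$ is closed. The Markov property and strong locality hold on each curve.

\emph{Regularity.} The curves have uniformly bounded speed and $\sum_ew_e\int dt<\infty$. So $\F$ contains the Lipschitz functions, which are dense in $C(X)$. Let $r_n:X\to X$ be the identity on the finite graph $G_0\cup\dots\cup G_n$ and the map $(t,z)\mapsto(t,0)$ on all other $G_k$. Then $r_n$ is continuous, and so is $f\circ r_n$ for $f\in\F$. For $k>n$ the function $f\circ r_n$ is constant on the rungs of $G_k$ and has energy at most $k^{-2}\E(f)$ on $\sigma_k$. Consequently $f\circ r_n\in\C$ and $\E(f-f\circ r_n)\to0$. By \eqref{E:poincare} the convergence holds in $\E_1$.

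\emph{Absolute continuity.} If $f\in\F$ and $f\ge1$ a.e.\ near $x$, then $f(x)\ge1$. As evaluation at $x$ is $\E_1$-continuous, every point has positive capacity. If $m(N)=0$ and $t>0$, then $x\mapsto\mathbb{P}_x(Y_t\in N)$ is a quasi-continuous version of $0$, \cite[Theorem 4.2.3]{FOT}. It therefore vanishes q.e., and hence everywhere.

\emph{Condition (HT).} Let $\mathcal{O}$ be the family of open sets with countable boundary; it is closed under finite unions. A Lipschitz function on a compact interval takes almost every value only finitely often. Applying this on each curve to the distance from a given point, we find that $\mathcal{O}$ contains the balls around that point of almost every radius. So $\mathcal{O}$ is a base.

Let $V\in\mathcal{O}$. By regularity it suffices to approximate $f\in\C$. The set $Z=f(\bd V)$ is compact and countable, and its open $\delta$-neighborhood $Z_\delta$ is a finite union of open intervals. The function $u_\delta(x)=\int_0^{f(x)}\one_{\mathbb{R}\setminus Z_\delta}(s)\,ds$ belongs to $\C$ and is constant on the $f$-preimage of each of these intervals. The preimages cover $\bd V$. Moreover,
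\[\E(f-u_\delta)=\Gamma(f)(f^{-1}(Z_\delta))\longrightarrow\Gamma(f)(f^{-1}(Z))=0\qquad\text{as }\delta\to0,\]
because $(f\circ e)'$ vanishes a.e.\ on each level set of $f\circ e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:example}]
The map $g\,\partial f\mapsto((g\circ e)(f\circ e)')_e$ extends to an isometric embedding $\omega\mapsto(\omega_e)_e$ of $\HH$ into $\bigoplus_eL_2(w_e\,dt)$, which commutes with multiplication by bounded Borel functions. We write $\int_e\omega=\int\omega_e\,dt$, and similarly for paths made of finitely many pieces of curves. If $\omega$ has the potential $h$ on an open set, then its integral along such a path in that set is the increment of $h$.

Let $\xi(t,z)=\cos2\pi t$ and $\eta(t,z)=\sin2\pi t$, and put
\[\omega_0=\frac{1}{2\pi}\one_{G_0}(\xi\,\partial\eta-\eta\,\partial\xi).\]
This form has component $1$ on $c$ and $0$ on all other curves. Hence $\|\omega_0\|=1$ and $\langle\omega,\omega_0\rangle=\int_c\omega$ for all $\omega\in\HH$. In particular $\omega_0\in\HH^1(X)$.

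Now let $\omega$ be locally harmonic, with potentials on a cover $(U_\alpha)_\alpha$ that are bounded by $M$ a.e., and thus everywhere. Take $k$ so large that every set of diameter at most $3/k$ lies in some $U_\alpha$. Then the numbers $b_j=\int_{\rho_{k,j}}\omega$ satisfy $|b_j|\le2M$.

The rungs $\rho_{k,j}$ and $\rho_{k,j+1}$, together with the pieces of the circle and of $\sigma_k$ with parameter in $[j/k,(j+1)/k]$, form a loop of diameter at most $3/k$. The integral of $\omega$ around this loop is zero. Summing over $j=0,\dots,k^2-1$ gives
\begin{equation}\label{E:loops}
k\int_c\omega=\int_{\sigma_k}\omega+b_0-b_{k^2}.
\end{equation}
Define $\varphi\in\F$ by $\varphi(\sigma_k(t))=t$, $\varphi(\rho_{k,j}(t))=tj/k$, and $\varphi=0$ off $G_k$. By Lemma \ref{L:harmonic} we have $\omega\in\HH^1(X)$, so
\[0=\langle\omega,\partial\varphi\rangle=k^{-3}\int_{\sigma_k}\omega+k^{-6}\sum_{j=1}^{k^2}\frac jk\,b_j.\]
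The sum has $k^2$ terms, each of modulus at most $2Mk$. Therefore $|\int_{\sigma_k}\omega|\le2M$, and \eqref{E:loops} yields $k\,|\int_c\omega|\le6M$. As this holds for all large $k$, we conclude that $\langle\omega,\omega_0\rangle=\int_c\omega=0$.
\end{proof}

\end{document}
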